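# Realization of mappings below the double dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. A. Melikhov, completing work of P. M. Akhmetiev, proved that for $n>1$ every self-map of $S^n$ is realizable in $\mathbb R^{2n}$, so that every inverse limit of $n$-spheres embeds in $\mathbb R^{2n}$. Let $2^r\le n<2^{r+1}$. We show that $2n$ can be replaced by $2n-j$ whenever $j<n-2^r$ and $64^{j+4}\le 2^{r+1}-n$. The gain is thus at least logarithmic in $n$ for almost all $n$. The realization theorem holds for all maps between closed stably parallelizable $n$-manifolds. In the opposite direction, we construct inverse limits of $n$-spheres that require dimension $n+2^r$, and others that require dimension $\frac53n-O(\log n)$. Hence $n+2^r$, the dimension suggested by mod 2 cohomology, is correct to within one for $n-2^r\le (r-19)/6$, but is too small by a linear amount for $n\ge(\frac32+\varepsilon)2^r$.

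---

Following [AM], call a continuous map $f\colon N\to M$ between smooth manifolds *$k$-realizable* if its composition with the inclusion $M\subset M\times\mathbb R^k$ is $C^0$-approximable by smooth embeddings. For $M=S^n$ we also say that $f$ is *realizable in* $\mathbb R^{n+k}$. Let $e(n)$ be the least $m$ such that the limit of every inverse sequence of $n$-spheres embeds in $\mathbb R^m$. Throughout, we write
$$n=2^r+s,\qquad 0\le s<2^r.$$

Akhmetiev [A1], [A2] proved that every map between closed stably parallelizable $n$-manifolds is $n$-realizable for $n\ne1,2,3,7$. Melikhov [M2] showed that self-maps of $S^n$ are $n$-realizable for all $n>1$, the case $n=2$ being due to Yamamoto and Akhmetiev. Consequently $e(n)\le 2n$, which answered a question of Daverman. Below the double dimension there is Akhmetiev's result that for each $j$ there exists an $n$ such that all self-maps of $S^n$ are realizable in $\mathbb R^{2n-j}$ ([A2]; see [M1, §1]).

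Our first theorem gives an explicit range, in which $j$ grows with $n$.

**Theorem 1.** *Suppose that $0\le j<n-2^r$ and $64^{j+4}\le 2^{r+1}-n$. Then every map $N\to M$ between stably parallelizable $n$-manifolds without boundary, where $N$ is compact, is $(n-j)$-realizable.*

**Corollary.** *For such $n$ and $j$, every self-map of $S^n$ is realizable in $\mathbb R^{2n-j}$, and $e(n)\le 2n-j$. In particular,*
$$e(n)\le 2n-\lfloor\tfrac17\log_2n\rfloor$$
*for all but $O(x^{6/7})$ of the integers $n\le x$.*

*Proof.* Since $2(n-j)>n+1$, every smooth $n$-sphere in $\mathbb R^{2n-j}$ has trivial normal bundle [Ke]. So the composition of a bonding map with any smooth embedding is approximable by smooth embeddings, and the limit embeds by [I, Lemma 2]. ∎

The first hypothesis of Theorem 1 can be weakened by at most one.

**Theorem 2.** *For $n\ge4$ we have $e(n)\ge n+2^r$.*

**Corollary.** *If $s\le(r-19)/6$, then $n+2^r\le e(n)\le n+2^r+1$.*

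Indeed, take $j=s-1$ in Theorem 1, or use [M2] if $s=0$.

The source of the number $2^r$ is the following. We show in §1 that $k$-realizability is governed by nowhere zero sections of $k\lambda$, where $\lambda$ is a line bundle over a compact stably parallelizable $n$-manifold $W$.

**Example 1.** Let $w=w_1(\lambda)$ and $n\le 2^{r+1}-2$. Then $w^{2^r}=0$. Indeed, $w^{2^r}=\chi(Sq^{2^r-1})w$, and for $y\in H^s(W,\partial W;\mathbb Z/2)$ we have
$$y\cdot\chi(Sq^{2^r-1})w=Sq^{2^r-1}y\cdot w=0,$$
since $s<2^r-1$. This is Massey's classical argument.

One might therefore expect that $e(n)=n+2^r$, at least away from the powers of 2. This is false by a wide margin.

**Theorem 3.** *There is a constant $C$ such that for all $n$,*
$$e(n)\ge\tfrac53n-2\log_2n-C.$$

Thus $e(n)-(n+2^r)$ grows linearly for $n\ge(\frac32+\varepsilon)2^r$. The proofs of Theorems 2 and 3 also give self-maps of $S^n$ that are not realizable in any dimension below the stated bounds.

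These results do not determine $e(n)$. For most $n$ they place $2n-e(n)$ between a multiple of $\log n$ and $\min(s,\frac n3+O(\log n))$. Also, Theorem 1 says nothing when $2^{r+1}-n<2^{24}$.

Several ideas are borrowed.

- The use of the stably parallelizable double point manifold is Akhmetiev's. So is the "discrete mapping cylinder" in §1 (see [MS, Example 2.15]).
- Theorem 2 rests on Mahowald's construction of the family $\eta_j$ [Ma].
- Theorem 1 iterates Example 1 along an Adams resolution, using the Singer construction as in proofs of the Segal conjecture. The complex of Lemma 2 is a form of the one that computes the Borel Adams $E_2$-term of Real bordism [HK]. The action of the additive group used to derive it appears in [HW].

## 1. Double point manifolds

This section reduces all three theorems to statements about Euler classes. Its notation is used throughout.

**Notation.** Cohomology has coefficients in $\mathbb F_2$. A *$\mathbb Z/2$-spectrum* is a spectrum with an action of $\mathbb Z/2=\langle\tau\rangle$, and equivalences are detected on underlying spectra. We write $E_h$ for the homotopy orbits. The letter $\lambda$ denotes the sign representation, and also the line bundle of a double cover.

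Put $E(k)=S^{k\lambda}\wedge E$, and let $a\colon E\to E(1)$ be induced by $S^0\subset S^\lambda$. The spectrum $P_k=S^0(k)_h$ is the stunted projective spectrum, with $H^*P_k=w^k\mathbb F_2[w]$.

The *stable Euler class* $\gamma(k\lambda)$ is the fibrewise stable homotopy class of $S^0\subset S^{k\lambda}$. Over a complex of dimension at most $2k-3$, it vanishes if and only if $k\lambda$ has a nowhere zero section (see [Cr], [AM, Lemma 2.4]).

Let $W$ be a compact stably framed $n$-manifold with a double cover $\tilde W$, and let $Z=\Sigma^\infty(\tilde W/\partial\tilde W)$. There is a fundamental class $[W]\in\pi_n(Z_h)$, and Poincaré duality identifies $\gamma(k\lambda)$ with
$$a^k[W]\in\pi_n(Z(k)_h).$$

**Proposition 1.** *Let $2k\ge n+3$. Suppose that $\gamma(k\lambda)=0$ for every line bundle over every compact stably parallelizable $n$-manifold. Then every map $f\colon N\to M$ between manifolds as in Theorem 1 is $k$-realizable.*

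*Proof.* We may assume that $f$ is smooth and generic. Let $\Sigma_f=\{(x,y)\mid x\ne y,\ f(x)=f(y)\}$. Its closure in the spherical blowup of $N\times N$ along the diagonal is a compact $n$-manifold $\tilde W$ with a free involution.

Over the quotient $W$, both the tangent bundle of $N\times N$ and the normal bundle $f^*TM\otimes\lambda$ of $\Sigma_f$ are stably isomorphic to $n\lambda$. So $W$ is stably parallelizable, and the hypothesis gives an odd map $\Sigma_f\to S^{k-1}$.

Extend this map to an odd map $N\times N\setminus\Delta_N\to D^k$, and multiply by $\varepsilon\operatorname{dist}(x,y)$. This gives an odd map $\psi\colon N\times N\to\mathbb R^k$. Then
$$(x,y)\mapsto\big((f(x),\psi(x,y)),\ (f(y),\psi(y,x))\big)$$
is close to $f\times f$. It is *isovariant*, that is, it is equivariant and the preimage of the diagonal is the diagonal.

By [M1, Criterion 1.7(a)], a map of a compact $n$-polyhedron to a PL $m$-manifold, $2m\ge3(n+1)$, is approximable by embeddings if its square is approximable by isovariant maps. In this range the embeddings can be taken smooth [Ha]. ∎

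For a converse we must place $\tilde W$ among the double points of a map $\mathbb R^n\to\mathbb R^n$, although $\tilde W$ need not embed in $\mathbb R^n$.

**Lemma 1.** *Let $W$ be a compact stably parallelizable $n$-manifold without closed components. Let $p\colon\tilde W\to W$ be a double cover, and $K\subset\operatorname{int}W$ a spine of dimension less than $n$. Then there are smooth maps $g\colon\tilde W\to\mathbb R^n$ and $f\colon\mathbb R^n\to\mathbb R^n$ such that near $\tilde K=p^{-1}(K)$ we have $g(x)\ne g(\tau x)$ and $fg=hp$, where $h$ is an immersion.*

*Proof.* The manifold $W$ is parallelizable and admits an immersion $h_0$ into $\mathbb R^n$. Let $g$ be a generic map, $C^1$-close to $h_0p$. Consider the graph with vertex set $L=g(\tilde K)$ and edge set $K$, in which the edge $p(x)$ joins $g(x)$ and $g(\tau x)$.

*Every component of this graph is a tree with at most $n$ edges.* Indeed, a connected subgraph with $e\le n+1$ edges and $v$ vertices depends on at most $e(n-1)$ parameters, subject to $(2e-v)n$ conditions. By multijet transversality, $e(n-1)\ge(2e-v)n$. Since $v\le e+1$, this forces $v=e+1$ and $e\le n$. In particular, $g(x)\ne g(\tau x)$ on $\tilde K$.

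For $x\in\tilde K$ let $\phi_x$ be the germ of the local diffeomorphism $g\tau g^{-1}$ determined by $x$. It takes $g(x)$ to $g(\tau x)$, and its differential is close to the identity. It suffices to find a germ $f$ of an immersion along $L$ such that $f\phi_x=f$ for all $x\in\tilde K$.

Let $T$ be a component, with vertices $y_0,\dots,y_e$, numbered so that each $y_i$ with $i>0$ is adjacent to exactly one earlier vertex. Composing the germs $\phi_x$ gives diffeomorphisms $\psi_i\colon U_0\to U_i$ between disjoint neighborhoods of the $y_i$. By compactness of $\tilde K$, we can take $U_0$ so small that every edge meeting $\bigcup U_i$ joins some $\psi_i(y)$ to $\psi_{i'}(y)$, where $y_iy_{i'}$ is an edge of $T$, and has germ $\psi_{i'}\psi_i^{-1}$. Call this a *chart*. Finitely many charts cover $L$.

Call a matrix field $A$ on a subset of $L$ *compatible* if $A(g\tau x)\,d\phi_x=A(gx)$ for all edges with both ends in that subset. A nonnegative bump function $\rho$ on $U_0$ gives a compatible field $\psi_i(y)\mapsto\rho(y)(d\psi_i)_y^{-1}$, extended by zero. Adding such fields gives a compatible field $A\colon L\to GL_n$. Its values are invertible because they are positive combinations of matrices close to the identity.

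A *solution* over a closed set $B\subset L$ is a germ $f$ of an immersion along $B$, together with a homotopy from $A|_B$ to $df|_B$ through maps $B\to GL_n$. The set $L$ is a finite union of smooth simplices of positive codimension. So by the relative Smale–Hirsch theorem [EM, §7.2], every solution extends over $L$. We need a solution over $L$ which is compatible, meaning that $f\phi_x=f$ and that the homotopy consists of compatible fields.

Suppose that we have one over a closed union $B$ of components. Take a chart and a compact set $C\subset U_0$, and put $C_i=\psi_i(C)\cap L$. We extend over $C_0,C_1,\dots,C_e$ in turn. On $C_i$ the solution is prescribed on two closed sets:

- on $B\cap C_i$;
- for $i>0$, on the points joined by an edge to $C_{i'}$, where $y_{i'}$ is the earlier neighbor of $y_i$.

The prescriptions agree on the intersection, since $B$ is a union of components. Extend arbitrarily over $C_i$. The result is a compatible solution over $B\cup\bigcup C_i$, which is again a closed union of components. After finitely many such steps we reach $L$. ∎

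**Proposition 2.** *Suppose that $\gamma(k\lambda)\ne0$, $k\ge1$, for a line bundle over a compact stably parallelizable $n$-manifold without closed components. Then some self-map of $S^n$ is not realizable in $\mathbb R^{n+k}$, and $e(n)>n+k$.*

*Proof.* Take $f,g,h$ from Lemma 1. Let $B$ be a ball centered at $0$ whose interior contains $g(\tilde W)$. Rescaling $f$ and $h$, we may assume that $f(B)\subset\frac12B$. We claim that for no topological embedding $G_0\colon B\to\mathbb R^{n+k}$ is $G_0f$ approximable by embeddings.

Suppose that $G$ is an embedding close to $G_0f$. For $x\in\tilde K$ and $v$ in a fixed small ball $D^n\subset\mathbb R^n$, let $x+v$ be the point near $x$ with $hp(x+v)=hp(x)+v$. The map
$$(x,v)\mapsto Gg(x+v)-Gg(\tau x-v)$$
has no zeros, and it changes sign under $(x,v)\mapsto(\tau x,-v)$. On $\tilde K\times\partial D^n$ it is close to the nowhere zero map
$$G_0(hp(x)+v)-G_0(hp(x)-v).$$
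Contracting $hp(x)$ to $0$ deforms the latter to an odd map of $v$ alone. As $k\ge1$, that map is equivariantly homotopic in $\mathbb R^{n+k}\setminus0$ to the inclusion.

So $(x,v)\mapsto(v,0)$ extends from $\tilde K\times\partial D^n$ to a nowhere zero odd map on $\tilde K\times D^n$. This says that the inclusion $S^{n\lambda}\subset S^{(n+k)\lambda}$ is fibrewise null-homotopic over $K$, which contradicts $\gamma(k\lambda)\ne0$. The claim follows, and with it the first assertion.

Now let $X$ be the inverse limit of the disjoint unions $B_0\sqcup\dots\sqcup B_i$ of copies of $B$. The bonding map sends the last copy to $B_0$ by $f$ and is the identity on the others. In $X$ the inclusions of the $B_i$ converge uniformly to $f\colon B\to B_0$. By the claim, $X$ does not embed in $\mathbb R^{n+k}$. Each of the unions can be placed in $S^n$ as a family of round balls, and the bonding maps extend to self-maps of $S^n$. So $X$ lies in an inverse limit of $n$-spheres. ∎

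**Corollary.** *Let $X$ be a pointed complex, $n'<n$ and $k\ge1$. If the map $\pi_{n'}(X\wedge P_0)\to\pi_{n'}(X\wedge P_k)$ is nonzero, then the conclusions of Proposition 2 hold.*

*Proof.* Represent an element with nonzero image by a compact framed $n'$-manifold $W$ with a line bundle and a map $W/\partial W\to X$. By naturality, $a^k[W]\ne0$. Apply Proposition 2 to $W\times I^{n-n'}$. ∎

## 2. Non-vanishing of the Euler class

Here we prove Theorems 2 and 3. Only the notation and statement (V1) below are needed later.

Let $\mathcal A$ be the Steenrod algebra. Elements of $\operatorname{Ext}_{\mathcal A}^{f,\,m+f}(M,\mathbb F_2)$ have *stem* $m$ and *filtration* $f$. The sum of these groups over all $f$ is denoted $\operatorname{Ext}_m(M)$. For a spectrum $E$ we put $\operatorname{Ext}_m(E)=\operatorname{Ext}_m(H^*E)$.

We use two vanishing theorems for $\mathcal A$-modules $M$ of finite type that are zero in negative degrees.

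- **(V1)** (Adams [Ad]) If $M$ is $Sq^1$-acyclic, then $\operatorname{Ext}_m(M)$ vanishes in filtrations $f$ with $2f>m+2$.
- **(V2)** (Anderson–Davis [AD]; see also [MW]) There is an absolute constant $c$ with the following property. If $M$ is acyclic with respect to each of $Q_0$, $Q_1$ and $P^1_2$, then $\operatorname{Ext}_m(M)$ vanishes in filtrations $f$ with $6f>m+c$.

Let $\kappa\colon P_1\to S^0$ be the Kahn–Priddy map, and let $R$ be its cofibre. The map $\kappa$ is the restriction of the connecting map $S^0\vee P_1=P_0\to S^0$ of the cofibration $S^{-1}\to P_{-1}\to P_0$. Hence
$$H^*R=\Sigma\big(w^{-1}\mathbb F_2[w]/\langle1\rangle\big).$$
As $Q_1w^d=d\,w^{d+3}$, this module is $Q_1$-acyclic.

*Proof of Theorem 3.* We work 2-locally, and $c_0,c_1,\dots$ denote absolute constants.

Let $DA(1)$ be the Hopkins–Mahowald complex (see [Mt, §4]). It has eight cells, of even dimensions from $0$ to $12$. Its cohomology is the double of $\mathcal A(1)$, and so is $P^1_2$-acyclic. Put
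$$X=\mathbb CP^{m-1}\wedge DA(1).$$
Then $\Sigma^{c_0}X$ is the suspension spectrum of a finite complex.

We first bound the exponent of $\pi_{2m-1}(R\wedge X)$. Let $S/2$ be the Moore spectrum. The cohomology of $R\wedge X\wedge S/2$ is $Q_0$-acyclic because of $S/2$, and $Q_1$-acyclic because of $R$. It is $P^1_2$-acyclic because of $DA(1)$. The Künneth formula applies in the last case, since the term $Q_1\otimes Q_1$ in the coproduct of $P^1_2$ vanishes when one factor is concentrated in even degrees.

By (V2), multiplication by $h_0$ is injective on $\operatorname{Ext}_{2m-1}(R\wedge X)$ in filtrations above $m/3+c_1$. On the other hand, this group vanishes in all sufficiently high filtrations. Indeed, the same is true for $X$, which has only even cells, and for $\Sigma P_1\wedge X$ by (V1). So the group vanishes in all filtrations above $m/3+c_1$. Therefore $\pi_{2m-1}(R\wedge X)$ has exponent at most $2^{m/3+c_2}$.

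Next we find an element of large order in $\pi_{2m-1}(X)$. The stable order of the Hopf map $S^{2m-1}\to\mathbb CP^{m-1}$ is divisible by $m!$. Indeed, if $q$ times this map is stably null, there is a stable map $S^{2m}\to\mathbb CP^m$ of degree $q$. The Chern character of the Hopf bundle takes the value $q/m!$ on it, and this value must be an integer.

Since $DA(1)$ is finite, there is a map $DA(1)\to S^0$ of nonzero degree on the bottom cell. So the smash product of the Hopf map with the bottom cell has order at least $2^{m-\log_2m-c_3}$ in $\pi_{2m-1}(X)$. By exactness of
$$\pi_{2m-1}(P_1\wedge X)\to\pi_{2m-1}(X)\to\pi_{2m-1}(R\wedge X),$$
there is an element $y\in\pi_{2m-1}(P_1\wedge X)$ of order at least $2^{2m/3-\log_2m-c_4}$.

If $y$ maps to zero in $\pi_{2m-1}(P_{2q+1}\wedge X)$, it comes from $\mathbb RP^{2q}\wedge X$. The stable identity map of $\mathbb RP^{2q}$ is killed by $2^{q+1}$, by (V1) applied to the smash product of $\mathbb RP^{2q}$ with its dual. So the image of $y$ is nonzero whenever
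$$q+1<\tfrac23m-\log_2m-c_4.$$

Take the largest $m$ with $2m-1+c_0<n$, and then the largest such $q$. As $P_1$ is a summand of $P_0$, the Corollary to Proposition 2 applies with
$$k=2q+1\ge\tfrac23n-2\log_2n-c_5.$$
This proves the theorem for large $n$. Enlarging $C$ covers the remaining values. ∎

*Proof of Theorem 2.* We follow Mahowald [Ma] and work 2-locally. Let $m=2^{r-1}$.

The loop map $\Omega S^3\to BU$ extending the Hopf bundle restricts on $(S^2)^m$ to a sum of Hopf bundles, so it has $w_{2m}\ne0$. The generator of $H_{2m}(\Omega S^3)$ is the homology suspension of the polynomial generator in $H_{2m-1}(\Omega^2S^3)$. The latter lies in the $m$-th Snaith summand $B$ of $\Omega^2S^3$.

The Thom spectrum of the induced bundle over $\Sigma\Omega^2S^3$ is the cone of a stable map $\Omega^2S^3\to S^0$. Restricting, we get a map $B\to S^0$ in whose cone $Sq^{2m}$ is nonzero on the bottom class. Since $B$ is a connected complex, the Kahn–Priddy theorem [KP] lifts this map through $\kappa$ to a map $\phi\colon B\to P_1$. Comparing cones gives $\phi^*w^{2m-1}\ne0$.

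The $2m$-dual of $B$ is the dual Brown–Gitler spectrum $T(m)$ ([BP], [HuK]). After 2-completion it is a retract of the suspension spectrum of a space $X$ ([Go], [L]). Hence $\phi$ gives an element of $\pi_{2m}(X\wedge P_1)$ with nonzero image in $H_{2m}(X\wedge P_{2m-1})$.

A framed $2^r$-manifold representing this element has $w_1(\lambda)^{2^r-1}\ne0$. This remains true after removing an open ball from each closed component and multiplying by $I^s$. Now apply Proposition 2 with $k=2^r-1$. ∎

## 3. The Singer construction

This section contains the computation needed for Theorem 1. Only Lemma 4 and the following facts are used in §4.

Let $\sigma$ be the sign representation of a second group $\Sigma_2$ of order two. For a spectrum $E$ put
$$\Gamma_iE=(S^{i\sigma}\wedge E\wedge E)_{h\Sigma_2},$$
where $\Sigma_2$ exchanges the factors. The inclusion $S^0\subset S^\sigma$ gives maps $\Gamma_iE\to\Gamma_{i+1}E$.

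Write $H^*B\Sigma_2=\mathbb F_2[t]$ and $u=t^{-1}$. For an element $\xi$ of an $\mathcal A$-module $M$ put $St\,\xi=\sum_qu^qSq^q\xi\in M((u))$. Let $\mathcal R_iM$ be the span of the elements $t^dSt\,\xi$ with $d\ge|\xi|+i$.

The following facts are standard for bounded below spectra of finite type (see [BMMS, II.5] and [KM, §§1–2]).

- **(S1)** $\mathcal R_iM$ is an $\mathcal A$-module and a free $\mathbb F_2[t]$-module. The quotient $\mathcal R_iM/\mathcal R_{i+1}M$ is the $i$-fold suspension of the double of $M$. Also $\mathcal R_iM\otimes_{\mathbb F_2[t]}\mathcal R_0M'=\mathcal R_i(M\otimes M')$.
- **(S2)** There are natural surjections $H^*\Gamma_iE\to\mathcal R_iH^*E$, compatible as $i$ varies. The map $H^*\Gamma_{i+1}E\to H^*\Gamma_iE$ factors through $\mathcal R_{i+1}H^*E$.
- **(S3)** There is a natural map $\Delta\colon E\to\Sigma\Gamma_0E$, whose fibre is the quadratic Goodwillie approximation to $\Sigma^\infty\Omega^\infty E$. It is naturally null-homotopic on suspension spectra. In cohomology it is the surjection of (S2) followed by $t^{q-1}St\,\xi\mapsto Sq^q\xi$.

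We also write $\Delta$ for the composition $E\to\Sigma\Gamma_0E\to\Sigma\Gamma_iE$, $i\geq 0$.

For a monomial $v^I=v_0^{I_0}v_1^{I_1}\cdots$ put $|I|=\sum I_\nu(2^\nu-1)$. Consider the complex
$$\mathcal C=\mathbb F_2[u^{\pm1},v_0,v_1,\dots],\qquad d(u^hv^I)=\sum_\nu\binom h{2^\nu}u^{h-2^\nu}v_\nu v^I.$$
Give $u^hv^I$ the stem $h+|I|-1$ and the filtration $\sum I_\nu$.

**Lemma 2.** *$\operatorname{Ext}_*(\mathcal R_i\mathcal A)$ is the cohomology of the quotient of $\mathcal C$ by the monomials with $h\le i+|I|$. The inclusions $\mathcal R_{i+1}\mathcal A\subset\mathcal R_i\mathcal A$ induce the projections between these quotients.*

*Proof.* Let $\mathcal B$ be the algebra of operators $\sum t^d\alpha_d$, where $d\in\mathbb Z$, $\alpha_d\in\mathcal A$ and the sum is finite. Let $\mathcal B^i$ consist of those involving only $d\ge i$. It is a free left $\mathcal A$-module on the $t^d$ with $d\ge i$, and $\mathcal B^i\mathcal B^{i'}\subset\mathcal B^{i+i'}$. Identities in $\mathcal B$ can be checked on the rings $\mathbb F_2[t^{\pm1},w_1,\dots,w_N]$, where the $w_i$ have degree one.

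In the Milnor basis, put
$$\Theta_x=\sum_R\xi^RSq(R)\in\mathcal B[[x]],\qquad\text{where }\ \xi_{\nu+1}=x^{2^\nu}(u+x)^{2^\nu-1}.$$
It acts as the ring homomorphism sending a generator $w$ of degree one to $w'=w+\sum_{\nu\ge1}\xi_\nu w^{2^\nu}$. A telescoping sum gives
$$w'+(u+x)w'^2=w+uw^2.$$
Taking $w=t$, we get $\Theta_xu=u+x$. Hence $\Theta_x$ fixes each $St\,w_i=w_i+uw_i^2$.

These two properties and $\Theta_0=1$ determine $\Theta_x$. Therefore $\Theta_x\Theta_y=\Theta_{x+y}$. So the coefficients $\theta_\nu$ of $x^{2^\nu}$ in $\Theta_x$ commute and have square zero. Moreover
$$\theta_\nu u^h=\binom h{2^\nu}u^{h-2^\nu},\qquad\theta_\nu St\,\iota=0,$$
where $\iota$ is the generator of $\mathcal A$.

The coefficient of $x^{2^\nu}$ in $\xi^R$ has degree at most $2^\nu-1$ in $u$, with equality only for $\xi^R=\xi_{\nu+1}$. Thus
$$\theta_\nu\equiv t^{1-2^\nu}Q_\nu\pmod{\mathcal B^{2-2^\nu}}.$$

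We can now form the complex of free $\mathcal A$-modules
$$\mathcal K^i=\bigoplus_I\mathcal B^{i+|I|}\gamma_I,\qquad\partial(b\gamma_I)=\sum_{\nu:\,I_\nu>0}b\theta_\nu\gamma_{I-1_\nu},$$
where $\gamma_I$ has degree $\sum2^\nu I_\nu$. Augment it to $\mathcal R_i\mathcal A$ by $b\gamma_0\mapsto b\,St\,\iota$.

Up to suspension, $\mathcal K^i/\mathcal K^{i+1}$ is the Koszul resolution of $\mathcal A/\mathcal A(Q_0,Q_1,\dots)$. This module is the double of $\mathcal A$, which by (S1) is $\mathcal R_i\mathcal A/\mathcal R_{i+1}\mathcal A$. The filtration by $i$ is finite in each degree, so $\mathcal K^i$ is a free resolution of $\mathcal R_i\mathcal A$.

Let $\operatorname{Res}\colon\mathbb F_2[t^{\pm1}]\to\mathbb F_2$ be the coefficient of $t^{-1}$. It is $\mathcal A$-linear. So the functionals $b\mapsto\operatorname{Res}(b\,u^h)$ with $h>i$ form a basis of $\operatorname{Hom}_{\mathcal A}(\mathcal B^i,\mathbb F_2)$. Denote this functional on the summand of $\gamma_I$ by $u^hv^I$. Then the dual of $\partial$ is $d$. ∎

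For the rest of this section fix $n=2^r+s$, an integer $J\ge1$, and a power of two $l$ with $J+2\le l\le2^{r-2}$. For $0\le b\le r-1$ put
$$D_b=2^r-2^b,\qquad i_b=2D_b-n.$$
Thus $i_{b-1}=i_b+2^b$. The point of these values is that almost nothing survives when $i$ passes one of them.

**Lemma 3.** *Let $\mu\ge s-J$ and $i\le i_b-3$. The image of*
$$\operatorname{Ext}_n(\mathcal R_i\Sigma^\mu\mathcal A)\to\operatorname{Ext}_n(\mathcal R_{i_b}\Sigma^\mu\mathcal A)$$
*is zero if $\mu\ne s+1$, and has dimension at most one if $\mu=s+1$.*

*Proof.* We have $\mathcal R_i\Sigma^\mu\mathcal A=\Sigma^\mu\mathcal R_{i+\mu}\mathcal A$. By Lemma 2, the cochains of stem $n+\epsilon$ are spanned by the monomials with
$$h+|I|=n+\epsilon-\mu+1,\qquad 2h>n+\epsilon+i+1.$$
Only $\epsilon=-1,0,1$ matter.

Let $\mathcal C(D)$ be the quotient of $\mathcal C$ by the monomials with $h<D$. In these three stems, our map of complexes factors through $\mathcal C(D_b)\to\mathcal C(D_b+1)$. Also
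$$h+|I|\le2^r+J+2<2^r+D_b.$$

By Lucas' theorem, $d$ replaces a binary digit $1$ of $h$ by $0$ and multiplies by the corresponding $v_\nu$. So in this range $\mathcal C(D_b)$ is the direct sum of two complexes.

- The part with $D_b\le h<2^r$ is $u^{D_b}$ times the Koszul complex of $v_0,\dots,v_{b-1}$. Its cohomology is spanned by monomials $u^{D_b}v^I$, and these vanish in $\mathcal C(D_b+1)$.
- The part with $h\ge2^r$ is $u^{2^r}$ times the Koszul complex of $v_0,\dots,v_{r-1}$. In our range its cohomology is spanned by $u^{2^r}$.

The last class has stem $n$ only if $\mu=s+1$. ∎

Let $K$ be a finite wedge of spectra $\Sigma^mH\mathbb F_2$ with $s-J\le m\le s$. The map $\Delta$ followed by the Hurewicz map gives a homomorphism
$$\Delta_*\colon\pi_{n'}(K\wedge P_l)\to\operatorname{Ext}_{n'-1}(\Gamma_iK\wedge P_l),$$
with image in filtration zero.

**Lemma 4.** (a) *If $i\ge0$ and $n+i<2^{r+1}-l$, then $\Delta_*$ is injective for $n'=n$ and $n'=n+1$.*

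(b) *If $2l\le2^b\le2^{r-1}$ and $0\le i\le i_b-4$, then the image of*
$$\operatorname{Ext}_n(\Gamma_iK\wedge P_l)\to\operatorname{Ext}_n(\Gamma_{i_{b-1}}K\wedge P_l)$$
*is contained in $\Delta_*\pi_{n+1}(K\wedge P_l)$.*

*Proof.* By (S2) and (S3), it suffices to prove both statements with $H^*\Gamma_iK$ replaced by $\mathcal R_iH^*K$, and with $i\le i_b-3$ in (b). The functor $\mathcal R_i$ is additive, so we may take $H^*K=M=\Sigma^m\mathcal A$. Put $N=H^*P_l$.

(a) The group $\pi_{n'}(K\wedge P_l)$ is $H_k(P_l)=\mathbb F_2$, where $k=n'-m$. Here $2^r\le k<2^r+l$.

Let $q=2^r-l$. Then $t^{q-1}St\,\iota\otimes w^{k-q}$ lies in $\mathcal R_iM\otimes N$, since $q>s+i$ and $k-q\ge l$. The image of the generator, evaluated on this element, is the coefficient of $w^k$ in $\chi(Sq^q)w^{k-q}$. This coefficient is
$$\binom{-k-1}q\equiv\binom{k+q}q\pmod 2.$$
It is odd, since $k$ and $q$ have no common binary digit.

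(b) By (a), the image contains the nonzero group $\Delta_*\pi_{n+1}(K\wedge P_l)$. So it is enough to show that the image has dimension at most one.

The involution $w\mapsto w+t$ of $\mathbb F_2[t,w]$ is $\mathcal A$-linear. Its ring of invariants is $\mathcal O=\mathbb F_2[t,w(w+t)]=\mathcal R_0\mathbb F_2[w]$. The trace $F\mapsto F(w)+F(w+t)$ gives an exact sequence
$$0\to\mathcal R_0N\to w^l\mathbb F_2[t,w]\to\mathcal J\to0.$$
Here $t^l\mathcal O\subset\mathcal J\subset\mathcal O$, because the trace of $w^l$ is $t^l$.

Tensor over $\mathbb F_2[t]$ with $\mathcal R_iM$, and put $M'=M\otimes\mathbb F_2[w]$. We get exact sequences
$$0\to\mathcal R_i(M\otimes N)\to\mathcal R_iM\otimes N\to\mathcal J_i\to0,\qquad\mathcal R_{i+l}M'\subset\mathcal J_i\subset\mathcal R_iM',$$
which are compatible as $i$ varies.

The module $M\otimes N$ is free on generators of degrees at least $m+l\ge s+2$. By Lemma 3, every element of $\operatorname{Ext}_n(\mathcal R_iM\otimes N)$ restricts to zero on $\mathcal R_{i_b}(M\otimes N)$. So its restriction to $\mathcal R_{i_b}M\otimes N$ comes from $\operatorname{Ext}_n(\mathcal J_{i_b})$.

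The next inclusion factors as
$$\mathcal J_{i_{b-1}}\subset\mathcal R_{i_{b-1}}M'\subset\mathcal R_{i_b+l}M'\subset\mathcal J_{i_b}.$$
The module $M'$ is free, with one generator in each degree $\ge m$. Since $l\ge4$ and $2^b\ge2l$, we have $i_b+l\le i_{b-1}-3$. By Lemma 3, the middle inclusion induces a map of rank at most one on $\operatorname{Ext}_n$. ∎

## 4. Vanishing of the Euler class

This section completes the proof of Theorem 1. Under its hypotheses $2(n-j)\ge n+3$. So by Proposition 1 it suffices to prove the following.

**Proposition 3.** *Let $n$ and $j$ be as in Theorem 1, and let $Z$ be the suspension spectrum of a finite pointed $\mathbb Z/2$-complex. Then*
$$a^{n-j}\colon\pi_n(Z_h)\to\pi_n(Z(n-j)_h)$$
*is zero.*

*Proof.* Put $J=j+1\le s$ and $G=\lfloor J/2\rfloor+2$. Let $l=2^\alpha$ be the least power of two with $l\ge J+2$. Then $l\le2^{j+2}$ and $10G-4\le5j+21$, so
$$2^{\alpha+10G-4}+4\le64^{j+4}\le2^{r+1}-n.\tag{$*$}$$
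In particular $l\le2^{r-2}$, and §3 applies.

The spectrum $E_0=Z(s-J)$ is the suspension spectrum of a $\mathbb Z/2$-space. It is $(s-J)$-connective, that is, its homotopy vanishes below degree $s-J$. As $(s-J)+(2^r+1)=n-j$, it suffices to show that $a^{2^r+1}x=0$ for every $x\in\pi_n((E_0)_h)$.

*Step 1. A resolution.* Given $E_g$, choose a basis of $H^m((E_g)_h)$ for each $m\le s$. These classes give an equivariant map $E_g\to K_g$, where $K_g$ is a finite wedge of spectra $\Sigma^mH\mathbb F_2$ with the trivial action. Let $E_{g+1}$ be its fibre.

By induction, $E_g\to K_g$ is onto on $\pi_{s-J}$, and all the $E_g$ are $(s-J)$-connective and of finite type. So each $K_g$ is as in Lemma 4. The map $(E_{g+1})_h\to(E_g)_h$ is zero on homology in degrees at most $s$.

Put $Y_g=E_g/E_G$ for $0\le g\le G$. Then $Y_g/Y_{g+1}=K_g$ and $Y_G=0$.

*Step 2. The image of $a^lx$ in $\pi_n(Y_0(l)_h)$ has Adams filtration at least $G$.*

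The group $\langle\tau\rangle$ acts on $\Gamma_iY_g$ by functoriality. Define
$$T_i^{2g}=\operatorname{fib}(\Delta\colon Y_g\to\Sigma\Gamma_iY_g)(l)_h,\qquad T_i^{2g+1}=\operatorname{fib}(Y_{g+1}\to\Sigma\Gamma_iY_g)(l)_h.$$
These spectra form a finite filtration $T_i^0\leftarrow T_i^1\leftarrow\dots\leftarrow T_i^{2G}=0$. Since $E_0$ is a suspension spectrum, (S3) lifts the image of $a^lx$ to a class $\tilde x\in\pi_n(T_0^0)$. It suffices to show that $\tilde x$ has Adams filtration at least $G$ in $T_i^0$ for some $i$.

The quotients $L_i^p=T_i^p/T_i^{p+1}$ are
$$L_i^{2g}=K_g\wedge P_l,\qquad L_i^{2g+1}=(\Gamma_iY_g/\Gamma_iY_{g+1})(l)_h.$$
Let $\partial\colon L_i^{2g}\to\Sigma L_i^{2g+1}$ be the connecting map, and let $\rho\colon L_i^{2g+1}\to\Gamma_iK_g\wedge P_l$ be the natural map. Then $\rho\partial=\Delta$.

The fibre of $\Gamma_iY_g/\Gamma_iY_{g+1}\to\Gamma_iK_g$ is
$$\big(S^{i\sigma}\wedge(\Sigma_2)_+\wedge Y_{g+1}\wedge K_g\big)_{h\Sigma_2}.$$
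On this fibre the passage from $i$ to $i+1$ is $\tau$-equivariantly null, since $S^0\subset S^\sigma$ is null nonequivariantly. Hence
$$L_i^{2g+1}\to L_{i+1}^{2g+1}\ \text{ factors through }\rho.\tag{$**$}$$

Let $S^0=S^{[0]}\leftarrow S^{[1]}\leftarrow\cdots$ be the standard Adams resolution of the sphere. Filter $T_i^0$ by the homotopy unions
$$\mathcal F^N=\bigcup_{2p+f\ge N}T_i^p\wedge S^{[f]}.$$
In the resulting spectral sequence $d_1$ is the first Adams differential. So the second page is
$$\bigoplus_{2p+f=N}\operatorname{Ext}^f(L_i^p),$$
where the superscript $f$ denotes filtration. As $L_i^{2g}$ is a wedge of Eilenberg–Mac Lane spectra, $\operatorname{Ext}_*(L_i^{2g})=\pi_*(L_i^{2g})$ lies in filtration zero.

We need two properties of $d_2$.

1. For $y\in\pi_*(L_i^{2g})$, the element $d_2y$ is the Hurewicz image $\partial_*y\in\operatorname{Ext}^0(L_i^{2g+1})$. This follows by naturality from the inclusions $T_i^p\subset\mathcal F^{2p}$.
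2. No other summand of the second page contributes to the component of $d_2$ in $\operatorname{Ext}^0(L_i^{2g+1})$. This follows by mapping to the homology spectral sequence of the filtration $T_i^p$, using $S^{[0]}\to S^{[0]}/S^{[1]}=H\mathbb F_2$.

Now let $2l\le2^b\le2^{r-1}$ and $0\le i\le i_b-4$, and put $i'=i_{b-1}$. We claim that *the map $T_i^0\to T_{i'+1}^0$ is zero on the third page in stem $n$.*

Consider a $d_2$-cycle of stem $n$. By (1), (2) and Lemma 4(a), its components in the groups $\operatorname{Ext}_n(L_i^{2g})$ vanish. Let $z$ be its component in $\operatorname{Ext}_n(L_i^{2g+1})$. By Lemma 4(b), after passing to $i'$ we have $\rho_*z=\rho_*\partial_*y$ for some $y\in\pi_{n+1}(K_g\wedge P_l)$. We take $y=0$ if $z$ has positive filtration. By $(**)$, after passing to $i'+1$ we have $z=\partial_*y=d_2y$. This proves the claim.

So this map raises the $\mathcal F$-filtration of every element of $\pi_n$ by at least one. Starting from $i=0$, apply it successively with
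$$b=\alpha+10G-5,\quad\alpha+10G-7,\quad\dots,\quad\alpha+1.$$
The first application is allowed by $(*)$. Each later one is allowed because $i_{b-1}+1\le i_{b-2}-4$ for $b\ge4$.

There are $5G-2$ applications, so the final image of $\tilde x$ comes from $\mathcal F^{5G-2}$. Since $T_i^p=0$ for $p\ge2G$, the map $\mathcal F^{5G-2}\to T_i^0$ factors through $T_i^0\wedge S^{[G]}$. This completes Step 2.

*Step 3. The vanishing line.* The equivariant map $a\colon S^{-\lambda}\to S^0$ factors through the homotopy orbits $P_{-1}$, taken with the trivial action. So for every $\mathbb Z/2$-spectrum $E$, the map $a\colon E(2^r)_h\to E(2^r+1)_h$ factors naturally through
$$V(E)=E(2^r+1)_h\wedge P_{-1}.$$

Suppose that $E$ is $(s-J)$-connective and of finite type. Then $V(E)$ is $(n-J)$-connective, its homotopy groups are finite 2-groups, and its cohomology is $Sq^1$-acyclic. Since $2G>J+2$, statement (V1) shows that every element of $\pi_nV(E)$ of Adams filtration at least $G$ is zero.

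Let $\bar x\in\pi_nV(E_0)$ be the image of $a^{2^r}x$. By Step 2 it vanishes in $\pi_nV(Y_0)$. So it comes from $\pi_nV(E_G)$.

By Step 1 and the Thom isomorphism, each map $V(E_{g+1})\to V(E_g)$ is zero on homology in degrees at most $n$. Give these spectra minimal 2-local cell structures. The induced maps of $n$-skeleta are then zero on all of homology. Thus $\bar x$ factors through $G$ maps that are zero on homology, and so has Adams filtration at least $G$. Therefore $\bar x=0$, and hence $a^{2^r+1}x=0$. ∎

**Remark.** Each application of Lemma 4 uses up a fixed fraction of the distance from $n+i$ to $2^{r+1}$. This is why the gain in Theorem 1 is only logarithmic. I do not know whether it can be made linear.

**Problem.** Is $e(n)=\max(n+2^r,\ \frac53n)+o(n)$?
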